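\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cyl}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ind}{\mathbbm 1}

\title{Integral means spectrum of L\'evy--Loewner evolutions}
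\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the average integral means spectrum of the whole-plane Loewner evolution driven by a L\'evy process. It is the larger of two terms: the spectrum of SLE$_\kappa$, where $\kappa$ is the variance of the Brownian component, and a term given by a derivative exponent of a flow on the circle. The formula holds for all exponents if the jumps have a regular density, which covers stable drivers and the Poissonian Hastings--Levitov model HL(0). Outside one specified range of exponents it holds for every L\'evy process. We deduce the exact maximum of the spectrum of the bounded hull over all L\'evy drivers. For exponents $p\ge-9/8$ it is attained by SLE$_4$. At $p=1$ it equals $3-2\sqrt2$, which is strictly below the universal spectrum.
\end{abstract}

\section{Introduction}

The integral means spectrum of a conformal map $f$ is the exponent with which $\int|f'(re^{ix})|^p\,dx$ grows as $r\to1$. It encodes the multifractal structure of harmonic measure. Its supremum over all complements of continua is called the universal spectrum, and the value of the latter at $p=1$ governs the decay of coefficients of univalent functions \cite{CJ92}. We refer to \cite{BS05} for a survey and to \cite{BIPS} for recent progress.

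For random domains the expected integral means can sometimes be computed. The main example is the Schramm--Loewner evolution SLE$_\kappa$. Its spectrum was predicted by Duplantier \cite{Dup00} and established by Beliaev and Smirnov \cite{BS09}, with a range of negative exponents completed in \cite{BDZ17}. The unbounded version and a two-parameter generalised spectrum were studied in \cite{DNNZ,DHLZ}.

The Markov structure behind these computations survives if Brownian motion is replaced by any L\'evy process. The resulting L\'evy--Loewner evolutions (LLE) produce branching hulls, and include a version of the Hastings--Levitov model HL(0) \cite{HL98,RZ05,JS09}. They were suggested by Beliaev and Smirnov \cite{BS05} as a possible source of domains with large spectra. This raises two questions: what is the spectrum of LLE, and how large can it be?

The regularity of such hulls has been investigated in \cite{CR09,JS09,PS24,RZ05}. As far as we know, however, the spectrum of a driver with jumps has been computed only at $p=2$, for processes whose characteristic exponent satisfies special algebraic relations \cite{DNNZ,LY14,LY19,DHNZ}.

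Here we answer the second question completely. We answer the first one for all exponents when the jumps have a regular density, and outside one range of exponents for arbitrary jumps. The jumps enter the answer only through a single exponent of a one-dimensional process. For the bounded hull and $|p|\le1$ they have no effect at all.

We follow the idea that Butkovsky, Margarint and Yuan \cite{BMY} used for the SLE tip. They regard the tip as the stationary state of a rescaled backward Loewner flow, and use the stationary Fokker--Planck--Kolmogorov (FPK) equation to decide which negative moments of its imaginary part are finite. The spectrum is a threshold of the same kind. It is the critical exponent for the moments of the imaginary part under a stationary measure, which now solves a nonlocal FPK equation with a potential. Testing this equation against Lyapunov functions controls the mass near the singularity of the flow. Away from the singularity we compare the flow with its restriction to the boundary. The two estimates are joined by an induction on the order of the moment.

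Several ingredients have earlier sources. The equation for the moments of $f'$, and lower bounds by subsolutions, go back to \cite{BS09}; see \cite{DNNZ} for the equation in the L\'evy case. Our Lyapunov functions are built from the one-point martingales of \cite{RS05}. Derivative estimates through the forward flow appear in \cite{Yuan} and, for L\'evy drivers, in \cite{PS24}. For SLE, a link between the unbounded spectrum and the radial derivative exponent of \cite{LSW01} was observed in \cite{DNNZ}.

Section~\ref{S:results} contains the statements, and Section~\ref{S:proofs} the proofs.

\medskip
\noindent\textbf{Convention on constants.} The letters $c,C$ stand for positive deterministic constants. They may depend on the driver and on the exponents, and need not be the same at each occurrence.

\section{Main results}\label{S:results}

We start with notation. Let $\Cyl:=\{x+iy: x\in\R/2\pi\Z,\ y>0\}$, with area measure $dA$. We write $x,y$ for the coordinates of a generic point and $t_+:=\max(t,0)$. A prime on a flow denotes the derivative in the initial point.

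Fix a real L\'evy process $\xi$. On smooth $2\pi$-periodic functions the generators of $\pm\xi$ are
\[
\mathcal A^\pm\phi(x)=\frac\kappa2\phi''(x)\pm a\phi'(x)+\int_{(-\pi,\pi]}\bigl(\phi(x\pm u)-\phi(x)\mp u\phi'(x)\bigr)\,\nu(du),
\]
where $\kappa\ge0$, $a\in\R$, and $\nu$ is the L\'evy measure taken modulo $2\pi$. Thus $\int u^2\,\nu(du)<\infty$. We call $\xi$ \emph{regular} if $\nu$ has a density $n$ such that
\[
\inf_u n(u)>0,\qquad \sup_u|u|^3n(u)<\infty,\qquad \lim_{u\to0}|u|^3n(u)=0.
\]
Examples are the stable processes of index in $(0,2)$, the gamma process, and compound Poisson processes whose jump density on the circle is bounded above and away from zero. Adding a Brownian motion or a drift preserves regularity.

The backward Loewner flow on $\Cyl$ is given by
\begin{equation}\label{backward}
W_t(w)=w-\int_0^t\cot\frac{W_u(w)}2\,du+\xi_t .
\end{equation}
The function $e^{i(W_t-\xi_t)}$ solves the radial Loewner ODE driven by $e^{-i\xi_t}$. By Loewner's theorem \cite[Theorem~6.3]{Pom75}, the limit
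\[
f(e^{iw}):=\lim_{t\to\infty}\exp\bigl(t+i(W_t(w)-\xi_t)\bigr)
\]
exists and defines a univalent function in the unit disc with $f(0)=0$, $f'(0)=1$. This is the \emph{whole-plane LLE map}. Following \cite{DHLZ}, for $p,q\in\R$ put
\[
\beta(p,q):=\limsup_{r\nearrow1}\frac{\log\int_0^{2\pi}\E\bigl[|f'(re^{ix})|^p\,|f(re^{ix})|^{-q}\bigr]\,dx}{-\log(1-r)},\qquad s:=p-q .
\]
Then $\beta(p,0)$ is the spectrum of the unbounded version $f$. The bounded version $1/f(1/\cdot)$ maps the exterior of the disc onto the complement of a compact hull, and its spectrum is $\beta(p,2p)$.

Two quantities enter the formula for $\beta$. For the first one, set
\[
\Pi(\gamma):=\Bigl(2+\frac\kappa2\Bigr)\gamma-\frac\kappa2\gamma^2,\qquad
\Lambda(\gamma):=p-\Bigl(2+\frac\kappa2\Bigr)\gamma+\kappa\gamma^2,\qquad \gamma_*:=\frac14+\frac1\kappa,
\]
with $\gamma_*=\infty$ if $\kappa=0$. For $\gamma\le\gamma_*$ the function $\Pi$ increases and $\Lambda$ decreases. Let $\gamma_0$ be the largest $\gamma\le\gamma_*$ with $\Pi(\gamma)\le p$, and define
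\begin{equation}\label{betakappa}
\beta_\kappa(p):=\Lambda(\gamma_0)+(-1-2\gamma_0)_+ .
\end{equation}
This is the spectrum of bounded whole-plane SLE$_\kappa$ from \cite{BS09,BDZ17}. For $\kappa=0$ it equals $(-p-1)_+$.

For the second quantity, consider the forward flow
\begin{equation}\label{forward}
Z_t(z)=z+\int_0^t\cot\frac{Z_u(z)}2\,du-\xi_t,\qquad z\in\overline\Cyl .
\end{equation}
It is defined up to the first time $T_z$ at which $Z_t$ or $Z_{t-}$ belongs to $2\pi\Z$. Let $K_t:=\{z\in\overline\Cyl:T_z\le t\}$. For real $x$ the process $Z_t(x)$ is a Markov process on the circle, and $0<Z_t'(x)\le e^{-t/2}$. We define the \emph{derivative exponent} $\mu(s)$ as the supremum of all $\mu\in\R$ such that
\begin{equation}\label{mudef}
\int_0^\infty e^{st}\,\E\bigl[Z_t'(x)^{-\mu};\ \dist(x,K_t)\ge\delta\bigr]\,dt<\infty\quad\text{for all }x\in(0,2\pi),\ \delta>0 .
\end{equation}
The bound on $Z_t'(x)$ shows that \eqref{mudef} holds for every $\mu<\mu(s)$, and that
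\begin{equation}\label{mulower}
\mu(s)\ge-2s_+ .
\end{equation}

\begin{theorem}\label{T:main}
If $\xi$ is regular, then for all $p,q\in\R$
\begin{equation}\label{mainformula}
\beta(p,q)=\max\bigl\{\beta_\kappa(p),\ p-1-\mu(p-q)\bigr\}.
\end{equation}
The same formula holds for an arbitrary L\'evy process, except possibly when $\kappa<4$, $p>1+\kappa/8$ and $\mu(p-q)>0$. In that case $\beta(p,q)$ lies between the right-hand side of \eqref{mainformula} and $p-1$.
\end{theorem}

The next theorem collects explicit consequences. No regularity is assumed in it. Put $d_\kappa:=1+\min(\kappa/8,2/\kappa)$, with $d_0=1$.

\begin{theorem}\label{T:other}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every L\'evy process, $\beta(p,2p)=\beta_\kappa(p)$ whenever $-1\le p\le d_\kappa$.
\item The maximum of $\beta(p,2p)$ over all L\'evy processes equals
\begin{equation}\label{envelope}
\begin{cases}
-p-1,&p\le-9/8,\\
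\bigl(\sqrt2-\sqrt{2-p}\,\bigr)^2,&-9/8\le p\le3/2,\\
p-1,&p\ge3/2 .
\end{cases}
\end{equation}
It is attained by $\xi\equiv0$ for $p\le-9/8$ and by SLE$_4$ for $p\ge-9/8$.
\item Let $\xi$ be a compound Poisson process of rate $\alpha>0$ with jumps uniform on the circle. Then $\beta(p,q)=\max\{0,\,-p-1,\,p-1-\mu\}$, where $\mu<1$ is the unique solution of
\begin{equation}\label{HL}
\frac\alpha{2\pi}\int_0^\infty\!\!\int_0^{2\pi}e^{(p-q-\alpha)t}\Bigl(\frac{e^t-\cos^2(x/2)}{\sin^2(x/2)}\Bigr)^{\mu/2}dx\,dt=1 .
\end{equation}
\item Let $\xi$ be symmetric and write $\E e^{i\xi_t}=e^{-\eta t}$. Then $\mu(1+\eta)=-2-\eta$, and $\beta(p,0)=2p$ at $p=1+\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}
At $p=1$ the maximum \eqref{envelope} is $3-2\sqrt2=0.171\ldots$, whereas the universal spectrum exceeds $0.23$ \cite{Bel08,BS10}. Hence L\'evy drivers cannot give extremal, or nearly extremal, domains for the coefficient problem.
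\end{remark}

\begin{remark}
Part (iii) describes HL(0) with slits of exponentially distributed capacity. There $\beta(p,2p)>p-2$, while $\beta_0(p)=0$ for $p\ge0$. So the second term in \eqref{mainformula} is needed even for the bounded version. We have not proved \eqref{mainformula} for irregular jumps in the exceptional range of Theorem~\ref{T:main}. In that range our Lyapunov function is unbounded near the singularity of the flow, and we use the density to control the jumps that land there.
\end{remark}

The proofs rest on a stationarity property. Put $F(w):=f(e^{iw})$ and
\[
D(w):=|F'(w)|^p|F(w)|^{-q},\qquad G(w):=\E D(w).
\]
Consider the semigroup $P_t\phi(z):=e^{st}\,\E\bigl[|Z_t'(z)|^{2-p}\phi(Z_t(z));\,t<T_z\bigr]$ on $\Cyl$. Its generator is
\[
\LL\phi=\Re\Bigl(\cot\frac z2\Bigr)\partial_x\phi+\Im\Bigl(\cot\frac z2\Bigr)\partial_y\phi+\mathcal A^-\phi+\Bigl(s+\Re\frac{p-2}{2\sin^2(z/2)}\Bigr)\phi ,
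\]
where $\mathcal A^-$ acts in the variable $x$.

\begin{lemma}\label{L:main}
The measure $G\,dA$ is invariant for $(P_t)$. In particular, it solves the stationary FPK equation
\begin{equation}\label{FPK}
\int_\Cyl G\,\LL\phi\,dA=0,\qquad\phi\in C_c^\infty(\Cyl).
\end{equation}
Moreover,
\begin{equation}\label{threshold}
\beta(p,q)=\inf\{\lambda\in\R:I(\lambda)<\infty\},\qquad I(\lambda):=\int_{\{y<1\}}y^{\lambda-1}G\,dA .
\end{equation}
\end{lemma}

\section{Proofs}\label{S:proofs}

\subsection{Proofs of Lemma~\ref{L:main} and Theorem~\ref{T:main}}

Throughout we write $Y_t:=\Im Z_t$ and
\[
\vr(z):=2|\sin(z/2)|=\sqrt{2\cosh y-2\cos x},\qquad S:=y/\vr\in[0,1].
\]
Note that $|\partial_x\vr|\le1$, and that $\vr(z)\sim|z|$ as $z\to0$. The imaginary part decreases along \eqref{forward} and increases along \eqref{backward}, with speed
\begin{equation}\label{speed}
-\Im\cot(z/2)=2\vr^{-2}\sinh y\in[\tanh(y/2),\coth(y/2)].
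\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:main}]
By Koebe's distortion theorem, $c\le D\le C$ on $\{y=1\}$ and $|\nabla\log D|\le C/y$ on $\{y\le3\}$. Therefore $G$ is positive and continuous, $G\le Cy^{-C}$ for $y\le 3$, and $G$ changes by a bounded factor when $y\le1$ is multiplied by a number in $[1/2,2]$. This gives \eqref{threshold}, and shows that $I(\lambda)<\infty$ for large $\lambda$. It also gives the bound
\begin{equation}\label{koebe}
\Bigl|\log\frac{G(x+iy)}{G(iy)}\Bigr|\le C\log\Bigl(1+\frac{|x|}y\Bigr),\qquad |x|\le\pi,\ y\le2,
\end{equation}
which we record for later use.

Let $F^{(t)}$, $D^{(t)}$ be built from the driver $\xi_{t+\cdot}-\xi_t$. By the flow property, $F=e^{t-i\xi_t}F^{(t)}\circ W_t$. Hence
\begin{equation}\label{cocycle}
D(w)=e^{st}|W_t'(w)|^p\,D^{(t)}(W_t(w)).
\end{equation}
For fixed $t$, the process $(\xi_t-\xi_{(t-u)-})_{u\le t}$ has the law of $(\xi_u)_{u\le t}$. Reversing time in \eqref{backward}, we see that the map $W_t^{-1}$ has the law of $Z_t$ on $\{z\in\Cyl:T_z>t\}$. Let $\phi,\chi\ge0$ be measurable. The substitution $z=W_t(w)$, identity \eqref{cocycle} and the independence of $D^{(t)}$ and $W_t$ yield
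\begin{equation}\label{duality}
\int_\Cyl\chi\,G\,P_t\phi\,dA=\int_\Cyl\phi(w)\,\E\bigl[D(w)\chi(W_t(w))\bigr]\,dA(w).
\end{equation}
Taking $\chi=1$ proves the invariance. If $\phi\in C_c^\infty(\Cyl)$, then $\LL\phi$ is bounded and compactly supported, and $P_t\phi-\phi=\int_0^tP_u\LL\phi\,du$ by It\^o's formula. Integration against $G$ gives \eqref{FPK}.
\end{proof}

Put $R\phi:=\int_0^\infty P_t\phi\,dt$. By \eqref{speed}, the time that $W$ spends in a strip $\{y_1\le y\le y_2\}$, $0<y_1<y_2\le2$, is bounded above. It is also bounded below if $W$ starts under the strip. So integrating \eqref{duality} in $t$ gives, for $\phi\ge0$,
\begin{equation}\label{resolvent}
c\int_{\{y<y_1\}}G\phi\,dA\le\int_{\{y_1\le y\le y_2\}}R\phi\,dA\le C\int_\Cyl G\phi\,dA,
\end{equation}
with constants depending on $y_1,y_2$.

We will use two more operators. The formal adjoint
\[
\LL^*\phi=-\Re\Bigl(\cot\frac z2\Bigr)\partial_x\phi-\Im\Bigl(\cot\frac z2\Bigr)\partial_y\phi+\mathcal A^+\phi+\Bigl(s+\Re\frac p{2\sin^2(z/2)}\Bigr)\phi
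\]
generates the backward flow with weight $e^{st}|W_t'|^p$. The operator
\[
\GG_\mu\phi:=\cot(x/2)\phi'+\mathcal A^-\phi+(s+2\mu\vr^{-2})\phi
\]
generates the flow on the circle with weight $e^{st}Z_t'(x)^{-\mu}$.

Call a jump $u$ from the point $z$ \emph{long} if $|u|>\vr(z)/2$, and \emph{short} otherwise. A superscript $\circ$ on any of the three operators means that the term $\int_{|u|>\vr/2}\phi(z\pm u)\,\nu(du)$ is omitted. Below, $o(1)$ denotes a function that is bounded on $\{y\le3\}$ and tends to $0$ as $\vr\to0$. Finally, put
\[
\Ph(b):=b+\frac\kappa4b(b-1),\qquad g:=\begin{cases}1,&\text{if $\xi$ is regular},\\1/2,&\text{otherwise}.\end{cases}
\]
Observe that $\Lambda(\gamma)=p-1+\Ph(1-2\gamma)$.

\begin{lemma}\label{L:powers}
For fixed real $j,b,\lambda,\gamma,\mu$ we have
\begin{align}
\LL^\circ(y^j\vr^b)&=2y^j\vr^{b-2}\Bigl[\bigl(p-2-j+\Ph(b)\bigr)(1-S^2)\notag\\
&\hspace{8em}+\Bigl(2-p-j-b+\frac{\kappa b}4\Bigr)S^2+o(1)\Bigr],\label{powL}\\
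\LL^{*\circ}(y^{-\lambda}\vr^{2\gamma})&=2y^{-\lambda}\vr^{2\gamma-2}\bigl[\Lambda(\gamma)-\lambda+2(\Pi(\gamma)-p)S^2+o(1)\bigr],\label{powLs}\\
\GG_\mu^\circ\vr^b&=2\vr^{b-2}\bigl[\mu+\Ph(b)+o(1)\bigr].\label{powG}
\end{align}
The last identity also holds for complex $b$. If $1-2g<b<2$, then
\begin{equation}\label{long}
\int_{|u|>\vr/2}\vr(z-u)^b\,\nu(du)=o(1)\vr^{b-2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int u^2\,\nu(du)<\infty$, dominated convergence gives
\begin{equation}\label{nuest}
\int_{|u|\le\vr/2}u^2\,\nu(du)=o(1),\qquad\int_{|u|>\vr/2}|u|^l\,\nu(du)=o(1)\vr^{l-2},\quad0\le l<2 .
\end{equation}
A short jump changes $\vr$ by at most a factor of $2$, and $|\partial_x^l\vr^b|\le C\vr^{\Re b-l}$ for $l=1,2$. By Taylor's formula and \eqref{nuest}, the retained jump terms contribute only to $o(1)$. The same is true of the terms containing $a$ and $s$.

In the remaining terms we may replace $\cot(z/2)$ by $2/z$, $\sin(z/2)$ by $z/2$ and $\vr$ by $|z|$, again at the cost of $o(1)$. Then \eqref{powL}--\eqref{powG} follow from the identities below, in which $\vartheta=\arg z$:
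\begin{gather*}
\frac{2(x\partial_x-y\partial_y)(y^j|z|^b)}{|z|^2}=2y^j|z|^{b-2}(b\cos2\vartheta-j),\qquad \Re\frac2{z^2}=\frac{2\cos2\vartheta}{|z|^2},\\
\partial_x^2|z|^b=b|z|^{b-2}\bigl((b-1)\cos^2\vartheta+\sin^2\vartheta\bigr).
\end{gather*}

For a long jump $\vr(z-u)\le3|u|$, so \eqref{long} follows from \eqref{nuest} when $0\le b<2$. Now let $\xi$ be regular and $-1<b<0$. The jumps with $\vr(z-u)\ge\vr$ contribute at most $\vr^b\nu(|u|>\vr/2)$. The others contribute at most
\[
C\sup_{|u|>\vr/2}n(u)\int_{|v|\le C\vr}|v|^b\,dv=o(1)\vr^{-3}\vr^{b+1}.\qedhere
\]
\end{proof}

The next lemma is deterministic. It says that a trajectory which does not approach the singularity too fast is followed by a whole disc of initial points.

\begin{lemma}\label{L:shadow}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $\eps\in(0,1)$, $\eps_1:=c_1\eps$, $z=x+iy$ with $0\le y\le\eps_1$, and $t<T_z$. Suppose that
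\[
\vr(Z_u(z))\ge\eps\sqrt{\ell_u}\quad\text{for }u\le t,\qquad\text{where }\ell_u:=\exp\Bigl(-\int_0^u\frac{2\,dv}{\vr(Z_v(z))^2}\Bigr).
\]
Then $y\ell_t/2\le Y_t\le2y\ell_t$. Further, every $\tilde z\in\overline\Cyl$ with $|\tilde z-z|\le3\eps_1$ satisfies $T_{\tilde z}>t$ and $\ell_t/2\le|Z_t'(\tilde z)|\le2\ell_t$.
\end{lemma}

\begin{proof}
Write $Z=Z_u(z)$, $\vr=\vr(Z)$ and $\Delta=Z_u(\tilde z)-Z_u(z)$. The driver cancels in $\Delta$, and
\[
\partial_u\Delta=-\frac{\sin(\Delta/2)}{\sin\frac Z2\,\sin\frac{Z+\Delta}2},\qquad
\partial_uZ_u'(\tilde z)=-\frac{Z_u'(\tilde z)}{2\sin^2\frac{Z+\Delta}2},\qquad
\partial_uY=-\frac{2\sinh Y}{\vr^2}.
\]
Consider the initial time interval on which $|\Delta|\le7\eps_1\ell_u$ and $Y\le3\eps_1\ell_u$. On it $(|\Delta|+Y)/\vr\le10c_1\sqrt{\ell_u}$. For small $c_1$, each of $\Delta$, $Z_u'(\tilde z)$, $Y$ therefore solves a linear equation with coefficient
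\[
-2\vr^{-2}\bigl(1+O(c_1\sqrt{\ell_u})\bigr).
\]
We have $\int_0^t2\vr^{-2}\sqrt{\ell_u}\,du\le2$. So for small $c_1$ the modulus of each of the three functions is within a factor $2$ of its initial modulus times $\ell_u$. Hence the two bounds defining the interval never become equalities. Also $\vr(Z_u(\tilde z))\ge\vr/2$ stays bounded away from zero. Thus the interval is all of $[0,t]$.
\end{proof}

We now bound the derivative exponent from above.

\begin{lemma}\label{L:mu}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $\psi\ge0$ be a continuous function on the circle that vanishes near $0$ but not identically. If $\psi$ is $C^2$ and $\GG_\mu\psi\ge0$ on $\{\psi>0\}$, then $\mu(s)\le\mu$.
\item If $\kappa>0$, then $p-1-\mu(s)\ge\Lambda(\gamma_*)$.
\item If $\xi$ is regular and $\gamma_*>1$, then $p-1-\mu(s)\ge\Lambda(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi(x)>0$, and let $\tau$ be the exit time of $Z_t(x)$ from $\{\psi>0\}$. Dynkin's formula applies up to the exit time from $\{\psi>1/l\}$, because near the closure of this set $\psi$ agrees with a $C^2$ function, and the difference is felt only by jumps that occur at a bounded rate. Letting $l\to\infty$, we get
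\[
\psi(x)\le\|\psi\|_\infty\,e^{st}\,\E\bigl[Z_t'(x)^{-\mu};\,t<\tau\bigr],\qquad t\ge0 .
\]
By Lemma~\ref{L:shadow}, there is $\delta>0$ such that $\dist(x,K_t)\ge\delta$ whenever $t<\tau$. So \eqref{mudef} fails.

(ii) The quadratic $\Ph$ is minimal at $b_*:=1-2\gamma_*$. Take $\theta\in(0,1)$ and $\mu:=-\Ph(b_*)+\kappa\theta^2/4$, so that $\mu+\Ph(b_*+i\theta)=0$. By \eqref{powG}, the function $\phi:=\vr^{b_*}\bigl(\frac12+\cos(\theta\log\vr)\bigr)$ satisfies
\[
\GG^\circ_\mu\phi=2\vr^{b_*-2}\bigl(\kappa\theta^2/8+o(1)\bigr).
\]
Choose a maximal interval of values of $\vr$ on which $\phi>0$, so close to $0$ that the right-hand side is positive on it. Let $\psi=\phi$ for these values of $\vr$, and $\psi=0$ otherwise. The gaps between such intervals have logarithmic length $2\pi/(3\theta)>\log2$. Hence $\psi\ge\phi$ at every point reached from $\{\psi>0\}$ by a short jump, and $\GG_\mu\psi\ge\GG_\mu^\circ\phi>0$ on $\{\psi>0\}$. Apply (i) and let $\theta\to0$.

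(iii) Since $\gamma_*>1$, there is $\theta>0$ with $\Ph(-1-\theta)<\Ph(-1)$. Take $\mu\in(-\Ph(-1),-\Ph(-1-\theta))$, and put $\phi:=\vr^{-1}(1-(\delta/\vr)^\theta)$ and $\psi:=\phi_+$. By \eqref{powG}, on $\{\psi>0\}=\{\vr>\delta\}$ we have
\[
\GG^\circ_\mu\psi\ge\GG^\circ_\mu\phi\ge2\vr^{-3}\bigl(\mu+\Ph(-1)-|o(1)|\bigr),
\]
uniformly in $\delta$. The right-hand side is positive for $\vr\le\delta_1$ and at least $-C$ for $\vr>\delta_1$, where $\delta_1$ and $C$ do not depend on $\delta$. From a point with $\vr>\delta_1$, every jump into $\{\vr<\delta_1/2\}$ is long. These jumps add at least $(\inf n)\int_{\{\vr<\delta_1/2\}}\psi\,dx$ to $\GG_\mu\psi$, and this tends to infinity as $\delta\to0$. So (i) applies for small $\delta$. Letting $\mu\searrow-\Ph(-1)$ completes the proof.
\end{proof}

\begin{lemma}\label{L:lower}
For every L\'evy process, $\beta(p,q)\ge\max\{\beta_\kappa(p),\,p-1-\mu(s)\}$.
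\end{lemma}

\begin{proof}
Let $I(\lambda)<\infty$. Fix $x\in(0,2\pi)$ and $\delta\in(0,1)$. On the event $\{\dist(x,K_t)\ge\delta\}$ the map $Z_t$ extends by reflection to a univalent function in the disc of radius $\delta$ about $x$. By Koebe's theorem, for $z$ in a fixed small closed disc in $\Cyl$ near $x$, both $|Z_t'(z)|$ and $\Im Z_t(z)$ are comparable to $Z_t'(x)$. The upper bound in \eqref{resolvent}, with $\phi=y^{\lambda-1}\ind_{y<1}$, now shows that \eqref{mudef} holds for $\mu=p-1-\lambda$. By \eqref{threshold}, $\beta(p,q)\ge p-1-\mu(s)$.

If $\gamma_0=\gamma_*$, then $\beta_\kappa(p)=\Lambda(\gamma_*)$, and Lemma~\ref{L:mu}(ii) finishes the proof. So let $\gamma_0<\gamma_*$, in which case $\Pi(\gamma_0)=p$. Choose $\theta\in(0,1)$ with $\gamma_0+\theta<\gamma_*$, and $\lambda\in(\Lambda(\gamma_0+\theta),\Lambda(\gamma_0))$. Put
\[
\phi:=y^{-\lambda}\vr^{2\gamma_0}\bigl(1-(\vr/\delta)^{2\theta}\bigr).
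\]
We have $(\vr/\delta)^{2\theta}S^2\le(y/\delta)^{2\theta}$. Therefore \eqref{powLs} gives, on $\{\vr<\delta\}$,
\[
\LL^*\phi_+\ge\LL^{*\circ}\phi\ge2y^{-\lambda}\vr^{2\gamma_0-2}\bigl[\Lambda(\gamma_0)-\lambda-C(y/\delta)^{2\theta}-|o(1)|\bigr].
\]
Fix first $\delta$ and then $y_1<1$ so small that this is nonnegative for $\vr<\delta$, $y\le y_1$.

Start $W$ at a point $w$ of this region, and let $\tau$ be the first time that $\vr(W)\ge\delta$ or $\Im W=y_1$. By \eqref{speed}, $\tau$ is bounded. Dynkin's formula, applied as in Lemma~\ref{L:mu}(i), yields
\[
\phi(w)\le\E\bigl[e^{s\tau}|W_\tau'(w)|^p\phi_+(W_\tau)\bigr]\le C\,\E\bigl[e^{s\tau}|W_\tau'(w)|^p;\ \Im W_\tau=y_1\bigr]\le CG(w).
\]
The last step uses \eqref{cocycle} and the deterministic lower bound for $D^{(\tau)}$ on $\{y=y_1\}$. Integrating over $\delta/4\le|x|\le\delta/2$ and over $|x|\le y$, we obtain for small $y$
\[
\int_0^{2\pi}G(x+iy)\,dx\ge c\,y^{-\lambda}\max\{1,y^{1+2\gamma_0}\}.
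\]
It remains to let $\lambda\nearrow\Lambda(\gamma_0)$.
\end{proof}

We turn to the upper bound, and first describe the plan. We kill the forward flow at a high rate inside a cone with vertex at the singularity. The killed flow is controlled by the derivative exponent (Lemma~\ref{L:killed}). The mass removed by the killing is controlled by the FPK equation, in terms of a moment of slightly higher order (Lemma~\ref{L:cone}). The gain in the order is a fixed number, so we can descend from large orders in finitely many steps.

Fix $\gamma\in(-1/2,g)$ with $\gamma\le\gamma_*$. Put $b:=1-2\gamma$ and $\gamma_1:=\min(\gamma,\gamma_0)$, and fix
\begin{equation}\label{lambda0}
\lambda_0>\max\bigl\{\Lambda(\gamma_1)+2(\gamma-\gamma_1),\ p-1-\mu(s)\bigr\}.
\end{equation}
Our goal is to prove that $I(\lambda_0)<\infty$. Note that $\lambda_0>\Lambda(\gamma)=p-1+\Ph(b)$. Choose $h>0$ so small that
\[
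b-2h>1-2g,\qquad\lambda_0>p-1+\Ph(b-2h),\qquad\kappa h\le2 .
\]
Our Lyapunov functions are $V_{\lambda,b'}:=y^{\lambda-1}\vr^{b'}$, where $\lambda\ge\lambda_0$ and $b'\in\{b,b-2h\}$. By \eqref{powL} and \eqref{long},
\[
\LL V_{\lambda_0,b'}\le\vr^{-2}V_{\lambda_0,b'}\bigl(-c+CS^2+o(1)\bigr).
\]
Hence we can fix $N$ large and $\delta_0\in(0,1)$ small such that, with $k:=N\vr^{-2}\ind_{\vr\le Ny}$,
\begin{equation}\label{lyap}
(\LL-k)V_{\lambda,b'}\le-c\vr^{-2}V_{\lambda,b'}+Cy^{\lambda-1}\ind_{\vr\ge\delta_0},\qquad y\le3,
\end{equation}
for $\lambda=\lambda_0$. The coefficient of $\partial_y$ in $\LL$ is negative, so \eqref{lyap} then holds for all $\lambda\ge\lambda_0$. Define
\[
M_t:=e^{st}|Z_t'|^{2-p}\exp\Bigl(-\int_0^tk(Z_u)\,du\Bigr)\ind_{t<T_z},\qquad R^k\phi(z):=\E_z\int_0^\infty M_t\phi(Z_t)\,dt,
\]
where the subscript $z$ indicates the initial point and $M_\infty:=0$.

\begin{lemma}\label{L:killed}
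For every $\lambda\ge\lambda_0$ we have $R^k(y^{\lambda-1})\le CV_{\lambda,b}$ on $\{y\le2\}$.
\end{lemma}

\begin{proof}
For $T\in[0,\infty]$ put
\[
\Gamma^T_\lambda(z):=\E_z\int_0^TM_tY_t^{\lambda-1}\ind_{\vr(Z_t)\ge\delta_0}\,dt .
\]
Apply It\^o's formula up to the time when $Y$ reaches $1/l$, use \eqref{lyap}, and let $l\to\infty$. For $y\le2$ and every stopping time $\sigma$, Fatou's lemma gives
\begin{multline}\label{dynkin}
\E_z\bigl[M_\sigma V_{\lambda,b'}(Z_\sigma)\bigr]+c\,\E_z\int_0^\sigma M_t\,(\vr^{-2}V_{\lambda,b'})(Z_t)\,dt\\
\le V_{\lambda,b'}(z)+C\,\E_z\int_0^\sigma M_tY_t^{\lambda-1}\ind_{\vr(Z_t)\ge\delta_0}\,dt .
\end{multline}
Since $b<2$, we have $\vr^{-2}V_{\lambda,b}\ge cy^{\lambda-1}$. So by \eqref{dynkin} with $\sigma=\infty$ it is enough to show that
\begin{equation}\label{claim}
\Gamma^\infty_\lambda\le CV_{\lambda,b}\quad\text{on }\{y\le2\}.
\end{equation}

We make two preliminary observations. First, \eqref{lyap} implies $(\LL-k)V_{\lambda,b}\le CV_{\lambda,b}$. Hence $\E_z[M_tV_{\lambda,b}(Z_t)]\le e^{Ct}V_{\lambda,b}(z)$, and $\Gamma_\lambda^T/V_{\lambda,b}$ is bounded for each finite $T$. Second, let $\sigma$ be the entrance time of $\{\vr\ge\delta_0\}$. Then the last term in \eqref{dynkin} vanishes. As $Y$ decreases, the strong Markov property gives, for every $y_1\le2$,
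\begin{equation}\label{entry}
\sup_{y\le y_1}\frac{\Gamma^T_\lambda}{V_{\lambda,b}}=\sup_{y\le y_1,\ \vr\ge\delta_0}\frac{\Gamma^T_\lambda}{V_{\lambda,b}} .
\end{equation}

\textbf{Base case.} For $\lambda\ge1$, the logarithmic derivative of $M_tY_t^{\lambda-1}$ is at most $s+2\vr^{-2}(|2-p|+1-\lambda)$. If $\lambda$ is large, this is at most $-1$. Then $\Gamma^\infty_\lambda\le y^{\lambda-1}$, and \eqref{claim} follows from \eqref{entry}.

\textbf{Inductive step.} Let $\lambda\ge\lambda_0$, and assume \eqref{claim} for $\lambda+h$. Take $\eps\in(0,\delta_0)$, and let $\eps_1$ and $\ell_t$ be as in Lemma~\ref{L:shadow}. For finite $T$ let $Q_T<\infty$ be the supremum \eqref{entry} with $y_1=\eps_1$. Fix $z$ with $y\le\eps_1$ and $\vr(z)\ge\delta_0$, and put
\[
\sigma:=\inf\bigl\{t<T_z:\vr(Z_t)\le\eps\sqrt{\ell_t}\bigr\},\qquad\inf\emptyset=\infty.
\]
By the strong Markov property,
\begin{equation}\label{split}
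\Gamma^T_\lambda(z)\le\E_z\int_0^\sigma M_tY_t^{\lambda-1}\,dt+Q_T\,\E_z\bigl[M_\sigma V_{\lambda,b}(Z_\sigma)\bigr].
\end{equation}

To bound the first term, fix a finite $\eps_1$-net of the circle that does not contain $0$. Let $\tilde x$ be a point of the net within distance $\eps_1$ of $\Re z$. For $t<\min(\sigma,T_z)$, Lemma~\ref{L:shadow} gives
\[
\dist(\tilde x,K_t)\ge\eps_1,\qquad M_tY_t^{\lambda-1}\le Cy^{\lambda-1}e^{st}Z_t'(\tilde x)^{-(p-1-\lambda)}.
\]
By \eqref{lambda0} we have $p-1-\lambda<\mu(s)$. So \eqref{mudef} bounds the first term in \eqref{split} by $C(\eps)y^{\lambda-1}$.

For the second term, suppose that $\sigma<\infty$. Since $Z$ is right-continuous and $Y,\ell$ are continuous, $\vr(Z_\sigma)^2\le\eps^2\ell_\sigma\le2\eps^2Y_\sigma/y$. Consequently
\[
\E_z\bigl[M_\sigma V_{\lambda,b}(Z_\sigma)\bigr]\le(2\eps^2/y)^h\,\E_z\bigl[M_\sigma V_{\lambda+h,b-2h}(Z_\sigma)\bigr]\le C\eps^{2h}y^{\lambda-1}.
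\]
The last step uses \eqref{dynkin}, the induction hypothesis and $\vr(z)\ge\delta_0$. The constant in it does not depend on $\eps$.

Altogether, $Q_T\le C(\eps)+C\eps^{2h}Q_T$. Fix $\eps$ with $C\eps^{2h}\le1/2$ and let $T\to\infty$. This proves \eqref{claim} on $\{y\le\eps_1\}$. From a point with $\eps_1<y\le2$, the process $Y$ reaches $\eps_1$ in bounded time, and $M$ is bounded until then. So \eqref{claim} holds on all of $\{y\le2\}$.
\end{proof}

\begin{lemma}\label{L:cone}
If $\lambda\ge\lambda_0$ and $I(\lambda+2h)<\infty$, then $\int_{\{y\le2\}}G\,k\,V_{\lambda,b}\,dA<\infty$.
\end{lemma}

\begin{proof}
Put $V:=V_{\lambda+2h,b-2h}$ and $m:=\lambda-2\gamma$. On $\{k>0\}$ both $V$ and $V_{\lambda,b}$ are comparable to $y^m$. By \eqref{koebe},
\begin{equation}\label{conemass}
\int_{-\pi}^\pi G\,k\,(V+V_{\lambda,b})\,dx\le Cy^{m-1}G(iy),\qquad y\le2 .
\end{equation}
So it suffices to show that $y^{m-1}G(iy)$ is integrable at $0$.

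We correct $V$ by a multiple of $U:=y^mS^r$, where $r\ge2h-b$ will be chosen below. Then $U=VS^{r+b-2h}\le V$. By \eqref{powL}, and by \eqref{long} applied to $V$,
\begin{equation}\label{LU}
\LL U=H+o(1)\vr^{-2}V,\qquad H:=2\vr^{-2}U\bigl[A(1-S^2)+BS^2\bigr],
\end{equation}
where
\[
A=p-2-m-2r+\frac\kappa4r(r+1),\qquad B=2-p-m-\frac{\kappa r}4 .
\]
We claim that for a suitable $r$ there are $y_1\in(0,1)$ and $c_2>0$ such that
\begin{equation}\label{Hneg}
\int_{-\pi}^\pi GH\,dx\le-c_2\,y^{m-1}G(iy),\qquad y\le y_1 .
\end{equation}
Note that $m>\Lambda(\gamma_1)-2\gamma_1$ by \eqref{lambda0}, and that $\Pi(\gamma_1)\le p$.

\textbf{Case 1: $\kappa>0$.} Take $r:=8/\kappa-2\gamma_1$. This is allowed, because $r+b\ge8/\kappa+1-4\gamma_*=4/\kappa\ge2h$. Substituting this value, we get
\[
A=\Lambda(\gamma_1)-2\gamma_1-m<0,\qquad B=A-2\bigl(p-\Pi(\gamma_1)\bigr)<0 .
\]
Thus $H\le-c\vr^{-2}U$. Restricting the integral to $|x|\le y$ and using \eqref{koebe} gives \eqref{Hneg}.

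\textbf{Case 2: $\kappa=0$.} Here $H$ may be positive near the imaginary axis, and we show that it is negative on average. We have $m>p-4\gamma_1\ge-p$. Substitute $x=yv$. Then $S\to(1+v^2)^{-1/2}$ as $y\to0$, and $S\le C(1+v^2)^{-1/2}$ for $|x|\le\pi$. By \eqref{koebe},
\[
\bigl|G(yv+iy)/G(iy)-1\bigr|\le C|v|(1+|v|)^C .
\]
For each large fixed $r$, dominated convergence therefore gives
\begin{align*}
\limsup_{y\to0}\frac{\int_{-\pi}^\pi GH\,dx}{2y^{m-1}G(iy)}
\le\int_\R\frac{Av^2+B}{(1+v^2)^{r/2+2}}\,dv+C\int_\R\frac{(rv^2+1)\,|v|(1+|v|)^C}{(1+v^2)^{r/2+2}}\,dv,
\end{align*}
with $C$ independent of $r$. Now let $r\to\infty$ and rescale $v$ by $r^{-1/2}$. Since $A/r\to-2$, the first integral is asymptotic to
\[
\sqrt{2\pi/r}\,(B-2)=-\sqrt{2\pi/r}\,(p+m)<0 .
\]
The second one is $O(1/r)$. So \eqref{Hneg} holds for a sufficiently large $r$.

\smallskip
We return to the proof of the lemma. Let $\psi:=V+C_1U$. For any $C_1>0$, the error term from \eqref{LU} is absorbed by the negative term of \eqref{lyap} where $\vr$ is small, and is at most $Cy^{\lambda+2h-1}$ elsewhere. Therefore
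\[
\LL\psi\le kV+C_1H+C(C_1)\,y^{\lambda+2h-1}.
\]
By \eqref{conemass} and \eqref{Hneg}, we can fix $C_1$ so large that
\begin{equation}\label{slice}
\int_{-\pi}^\pi G\,\LL\psi\,dx\le-y^{m-1}G(iy)+Cy^{\lambda+2h-1}\int_{-\pi}^\pi G\,dx,\qquad y\le y_1 .
\end{equation}

For $\eps<y_1$ choose a smooth function $\chi_\eps(y)\in[0,1]$ which vanishes near $0$, is nondecreasing on $(0,\eps]$ and equals $1$ on $[\eps,1]$. On $[1,\infty)$ let it be independent of $\eps$ and vanish for $y\ge2$. We apply \eqref{FPK} to $\chi_\eps\psi$. On $\{y\le y_1\}$,
\[
\LL(\chi_\eps\psi)=\chi_\eps\LL\psi+\Im\Bigl(\cot\frac z2\Bigr)\chi_\eps'\psi\le\chi_\eps\LL\psi ,
\]
and the contribution of $\{y>y_1\}$ is finite and independent of $\eps$. Hence \eqref{slice} yields
\[
\int_\eps^{y_1}y^{m-1}G(iy)\,dy\le C+CI(\lambda+2h).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{remark}
For $\gamma_1=0$, the angular factor $S^r$ in Case~1 is asymptotic near the origin to $(1+x^2/y^2)^{-4/\kappa}$. Up to a constant, this is the occupation density of SLE in \cite[Theorem~2.2(i)]{BMY}.
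\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The lower bound is Lemma~\ref{L:lower}. For the upper bound, use the identity
\[
1=e^{-\int_0^tk(Z_v)\,dv}+\int_0^tk(Z_u)\,e^{-\int_u^tk(Z_v)\,dv}\,du .
\]
With the Markov property it gives $R\phi=R^k\phi+R(kR^k\phi)$ for all $\phi\ge0$. Take $\phi=y^{\lambda-1}$ with $\lambda\ge\lambda_0$, and integrate over $\{1\le y\le2\}$. The flow started there stays in $\{y\le2\}$. So \eqref{resolvent} and Lemma~\ref{L:killed} yield
\[
I(\lambda)\le C+C\int_{\{y\le2\}}G\,k\,V_{\lambda,b}\,dA .
\]
By Lemma~\ref{L:cone}, $I(\lambda+2h)<\infty$ thus implies $I(\lambda)<\infty$. Since $I$ is finite for large arguments, we conclude that $I(\lambda_0)<\infty$.

Now let $\gamma$ tend to the point of $[-1/2,g]$ closest to $\gamma_0$; if $\gamma_0\in(-1/2,g)$, simply take $\gamma=\gamma_0$. From \eqref{threshold} and \eqref{lambda0} we obtain
\[
\beta(p,q)\le\begin{cases}\max\{\beta_\kappa(p),\,p-1-\mu(s)\},&\gamma_0\le g,\\ \max\{\Lambda(g),\,p-1-\mu(s)\},&\gamma_0>g .\end{cases}
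\]
It remains to consider $\gamma_0>g$. If $\xi$ is regular, then $\gamma_*>1$, and $\Lambda(1)\le p-1-\mu(s)$ by Lemma~\ref{L:mu}(iii). So \eqref{mainformula} holds. If $\xi$ is not regular, then $g=1/2$, and $\gamma_0>1/2$ means precisely that $\kappa<4$ and $p>\Pi(1/2)=1+\kappa/8$. Since $\Lambda(1/2)=p-1$, we get \eqref{mainformula} if $\mu(s)\le0$, and $\beta(p,q)\le p-1$ if $\mu(s)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:other}}

\begin{proof}[Proof of Theorem~\ref{T:other}(i) and (ii)]
For $q=2p$ we have $s=-p$, and \eqref{mulower} gives $p-1-\mu(s)\le|p|-1$. By Theorem~\ref{T:main}, every L\'evy process satisfies
\begin{equation}\label{sandwich}
\beta_\kappa(p)\le\beta(p,2p)\le\max\{\beta_\kappa(p),\,|p|-1\}.
\end{equation}
The smallest root of $\Lambda(\gamma)=p-1$ is $\bar\gamma:=\min(1/2,2/\kappa)\le\gamma_*$, and $\Pi(\bar\gamma)=d_\kappa$. Hence $\beta_\kappa(p)\ge p-1$ for $p\le d_\kappa$, and $\beta_\kappa(p)\le p-1$ for $p\ge d_\kappa$. For $p\le d_\kappa$ we also have $p=\Pi(\gamma_0)$, and so $\beta_\kappa(p)\ge\Lambda(\gamma_0)=\kappa\gamma_0^2/2\ge0$. Together with \eqref{sandwich}, this proves (i).

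For $p\le3/2$ put $J(p):=(\sqrt2-\sqrt{2-p})^2$. Then $J(p)\ge p-1$, and $J(p)\ge-p-1$ if and only if $p\ge-9/8$. So \eqref{envelope} equals $\max\{J(p),|p|-1\}$ for $p\le3/2$. In view of \eqref{sandwich}, for the upper bound in (ii) we only need to check that $\beta_\kappa(p)$ does not exceed \eqref{envelope}.

We have already seen this for $p\ge d_\kappa$. If $\gamma_0\le-1/2$, then $\beta_\kappa(p)=-p-1+\kappa\gamma_0/2\le-p-1$. In the remaining case $-1/2<\gamma_0<\bar\gamma$, put $v:=\sqrt\kappa\,\gamma_0\le1$. Then
\[
\beta_\kappa(p)=v^2/2=J(2v-v^2/2).
\]
Since $2+\kappa/2\ge2\sqrt\kappa$, the number $2v-v^2/2$ lies between $0$ and $p=(2+\kappa/2)\gamma_0-v^2/2$. The function $J$ decreases to the left of $0$ and increases to the right of it, so $\beta_\kappa(p)\le J(p)$.

Finally, $\beta_4$ coincides with \eqref{envelope} for $p\ge-9/8$, and $\beta_0$ coincides with it for $p\le-9/8$. By the lower bound in \eqref{sandwich}, the maximum is attained as stated.
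\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:other}(iii)]
The driver is regular and $\kappa=0$, so we only have to identify $\mu(s)$. Until the first jump, $\cos(Z_t(x)/2)=e^{-t/2}\cos(x/2)$. Hence $\vr(Z_t(x))$ is nondecreasing during this time, and
\[
Z_t'(x)^{-2}=E_t(x):=\frac{e^t-\cos^2(x/2)}{\sin^2(x/2)}\in\Bigl[e^t,\frac{e^t}{\sin^2(x/2)}\Bigr].
\]
Denote the left-hand side of \eqref{HL} by $\Xi(\mu)$. It is finite exactly for $\mu<\min\{1,2(\alpha-s)\}$. On this interval it increases strictly and continuously from $0$ to $\infty$. So \eqref{HL} has a unique solution.

After each jump the position is uniform and independent of the past. Summing over the number of jumps, we get
\[
\int_0^\infty e^{st}\,\E Z_t'(x)^{-\mu}\,dt=\Bigl(\int_0^\infty e^{(s-\alpha)t}E_t(x)^{\mu/2}\,dt\Bigr)\sum_{l\ge0}\Xi(\mu)^l .
\]
Thus \eqref{mudef} holds if $\Xi(\mu)<1$. If $\Xi(\mu)>1$, keep only the paths all of whose jumps up to time $t$ land in $\{\vr\ge\eps\}$. This restricts the $x$-integral in $\Xi$ to that set, so for small $\eps$ the series still diverges. By Lemma~\ref{L:shadow}, on these paths $\dist(x,K_t)$ is bounded below by a positive constant. Hence \eqref{mudef} fails.
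\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:other}(iv)]
On the circle $\vr^2=2-2\cos x$. Therefore $\mathcal A^-\vr^2=\eta(2-\vr^2)$ and $\cot(x/2)(\vr^2)'=4-\vr^2$. For $s=1+\eta$ this gives
\[
\GG_\mu\vr^2=2(\mu+2+\eta).
\]
If $\mu<-2-\eta$, then It\^o's formula and Fatou's lemma yield
\[
\E\int_0^{T_x}e^{st}Z_t'(x)^{-\mu}\,dt\le\frac{\vr(x)^2}{2|\mu+2+\eta|},
\]
so \eqref{mudef} holds. If $-2-\eta<\mu<0$, then $\psi:=(\vr^2-\delta^2)_+$ satisfies $\GG_\mu\psi\ge2(\mu+2+\eta)-s\delta^2$ on $\{\psi>0\}$. This is positive for small $\delta$, and Lemma~\ref{L:mu}(i) gives $\mu(s)\le\mu$. Hence $\mu(1+\eta)=-2-\eta$.

This value is negative, so \eqref{mainformula} applies. For $q=0$ and $p=1+\eta$ its second term equals $2p$, while $\beta_\kappa(p)\le\Lambda(0)=p$.
\end{proof}

\end{document}
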